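\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{MT}[equation]{Main Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\para}[1]{\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation. #1.} }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\QZt}{\Q/\Z(2)}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\kb}{\bar{k}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Restricting the Rost invariant to maximal tori}
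\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply connected semisimple group, the Rost invariant of a torsor induced from the center is known to be a cup product with the Tits class. We extend this to a formula for torsors induced from any maximal torus, and then to a formula for all torsors, over every field. The Rost invariant is given by an explicit cocycle built from the root system, and twice the Rost invariant is the negative of a cup square.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple group over a field $k$. Its \emph{Rost invariant} is a morphism of functors
\[
r_G \colon H^1(\star,G)\to H^3(\star,\QZt).
\]
When $G$ is absolutely simple, every normalized invariant with these values is a multiple of $r_G$ \cite{GMS}. The construction is indirect, which raises the problem, recorded in the introductions of \cite{GQ07} and \cite{GM}, of finding a formula for $r_G$.

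The problem has been solved for torsors induced from the center $Z$ of $G$. Merkurjev, Parimala and Tignol \cite{MPT} treated the classical groups, and Garibaldi and Qu\'eguiner-Mathieu \cite{GQ07} the exceptional ones: if $Z$ is smooth, the restriction of $r_G$ to $H^1(\star,Z)$ is either zero or generates the same group as a cup product with the Tits class. Gille and Qu\'eguiner-Mathieu \cite{GQ11} determined the generator. Finally, Garibaldi and Merkurjev \cite{GM} gave an exact formula that is uniform in the type and valid in every characteristic.

Our aim is to remove the restriction on the torsor. We give a formula for $r_G$ on $H^1(k,T)$ for every maximal torus $T$ of $G$. Using a torus of twice the rank, we then give \emph{a formula for $r_G(\xi)$ for every $\xi\in H^1(k,G)$}, with no hypothesis on $G$ or $k$ (Th.~\ref{MT}). The theorem on the center is a special case (\S\ref{center.sec}). Unlike that theorem, ours has content for groups with trivial center; see \S\ref{E8.sec} for type $E_8$.

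Several ingredients come from earlier work. The data entering the formula are those which Brylinski and Deligne \cite{BD} attach to a central extension by $K_2$. The relation between this extension and $r_G$ is due to Gille \cite{Gi} (see also \cite{GQ11}), and it already accounts for the $p$-primary part of $r_G$ on a torus in characteristic $p$. The new point is the part prime to $p$, which is everything in characteristic zero. Our cocycle for it comes from a Galois-equivariant variant of Ganter's crossed modules for categorical tori \cite{Ga}. The group of all degree 3 invariants of a torus is described in \cite{BM}, and the corresponding degree 4 classes on classifying spaces are studied in \cite{De}, \cite{Zh} and \cite{SZ}; the last of these contains a form of our identity \eqref{polar} for twists by the center. To pass to arbitrary torsors we use an explicit version of a theorem of Steinberg \cite[11.1]{St}, based on constructions of Langlands and Shelstad \cite{LS} and of Kottwitz \cite{Ko}.

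The argument does not use Tits indices or a reduction to type $A$. We view the difference between $r_G$ and the proposed formula as a cohomology class of a finite group, show that it vanishes over the algebraic closure by examining one reflection at a time, and descend to $k$.

\section{Statement of results}

We fix a field $k$ of characteristic $p\ge0$, with separable closure $k_s$, algebraic closure $\kb$ and Galois group $\G$, and a simply connected semisimple $k$-group $G$ with center $Z$. We put $\ov G=G/Z$, and $\ov T=T/Z$ for a maximal torus $T$. Let $\mu$ be the group of roots of unity in $k_s$ and $I=\varprojlim\mu_n(k_s)$, so that $\mu=I\ot\Q/\Z$. Put $\La=\mu\ot I=(I\ot_{\hat\Z}I)\ot\Q/\Z$. By definition,
\[
H^3(k,\QZt)=H^3(k,\La)\oplus H^2(k,K_2(k_s)).
\]
We call the two components \emph{tame} and \emph{wild}. The wild one is $p$-primary, and is zero if $p=0$. The sign of the Rost invariant is that of \cite{GQ11} and \cite{GM}: it sends the $SL_1(A)$-torsor defined by $a\in k^\times$ to $(a)\cdot[A]$.

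\para{Quadratic data}\label{data}
Let $T$ be a $k$-torus with cocharacter lattice $Y$. A \emph{quadratic datum} on $T$ consists of a $\G$-invariant quadratic form $Q\colon Y\to\Z$, with polar form $B(y,y')=Q(y+y')-Q(y)-Q(y')$, and a central extension of $\G$-groups
\[
1\to k_s^\times\to E\to Y\to 0
\]
with commutator $(-1)^B$. Each maximal torus of $G$ carries a canonical datum \cite{BD}. Its form $Q$ is the Weyl-invariant form with value 1 on the short coroots of every component, and $E$ is described by generators in \ref{gens}.

\para{Two central extensions}\label{tensor}
We use two triples of groups $(D,C,M)$, each with pairings $\{\,,\}$ from $C\times C$ and $D\times C$ to $M$:
\begin{itemize}
\item $(k_s^\times,k_s^\times,K_2(k_s))$, with the usual symbol;
\item $(\mu,I,\La)$, with $\{c,c'\}=\frac12\,c\ot c'$ and $\{z,c\}=z\ot c$.
\end{itemize}
In both cases $\{c,c\}=\{-1,c\}$. For a central extension $E$ of $Y$ by $D$ with commutator $(-1)^B$, let $E\ot C$ be the group generated by a central copy of $M$ and by symbols $e\ot c$, subject to
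\begin{equation}\label{rels}
\begin{aligned}
(e\ot c)(e'\ot c)&=ee'\ot c, & z\ot c&=\{z,c\},\\
(e\ot c)(e\ot c')&=e\ot(c+c')+Q(y)\{c,c'\},\quad & [e\ot c,e'\ot c']&=B(y,y')\{c,c'\}.
\end{aligned}
\end{equation}
Here $e,e'$ lie over $y,y'$, we have $z\in D$, and $C$ and $M$ are written additively.

This is a central extension of $Y\ot C$ by $M$. Indeed, choose a bilinear form $b$ with $b(y,y)=Q(y)$. Then $E$ is isomorphic to $Y\times D$ with the cocycle $(-1)^b$. The relations hold in $(Y\ot C)\times M$ with the cocycle $b(y,y')\{c,c'\}$ if we put $(y,z)\ot c=(y\ot c,\{z,c\})$. They present this group, since they reduce any word to $\prod e_i\ot c_i$ modulo $M$, where the $e_i$ lift a basis of $Y$.

\para{The map $q$}\label{qdef}
Given a quadratic datum and $\xi\in H^1(k,T)$, we define a class $q(\xi)\in H^3(k,\QZt)$. Its wild component is the image of $\xi$ under the connecting map of the extension $E\ot k_s^\times$ of $T(k_s)$ by $K_2(k_s)$.

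For the tame component, replace $k$ by its perfect closure, which changes neither $\G$ nor $\La$. Since $\kb^\times/\mu$ is a $\Q$-vector space, $\xi$ is represented by a cocycle $x$ with values in the torsion subgroup $Y\ot\mu$ of $T(\kb)$. For the same reason $E$ has a $\G$-stable subgroup $E_0$ which is an extension of $Y$ by $\mu$. Lift $x$ to a locally constant cochain $v$ with values in $Y\ot I\ot\Q$, and put
\[
u_{\s,\tau}=v_\s+\s v_\tau-v_{\s\tau}\in Y\ot I.
\]
Lift $u$ to a continuous cochain $\tilde u$ with values in $E_0\ot I$. The tame component of $q(\xi)$ is the class of the 3-cocycle
\begin{equation}\label{CS}
(\rho,\s,\tau)\longmapsto \tfrac12B(v_\rho,\rho u_{\s,\tau})\;+\;\rho(\tilde u_{\s,\tau})\,\tilde u_{\rho,\s\tau}\,\tilde u_{\rho\s,\tau}^{-1}\,\tilde u_{\rho,\s}^{-1}\ \in\La.
\end{equation}

The form $B$ also gives a cup product $\xi'\cdot\xi\in H^3(k,\QZt)$ of two classes in $H^1(k,T)$. To fix its sign, we specify that its components are the classes of
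\[
B(x'_\rho,\rho u_{\s,\tau})\qquad\text{and}\qquad B(\xi'_\s,\s\xi_\tau),
\]
where $B(y'(a'),y(a))$ means $B(y',y)\{a',a\}$.

\para{The torus attached to a torsor}\label{setup}
Let $G^q$ be the quasi-split inner form of $G$, with a $\G$-stable pinning whose torus is $T_0$, and put
\[
H=G^q\rtimes\ov{G^q}.
\]
The map $(g_1,g_2)\mapsto(g_1g_2^{-1},\bar g_2)$ identifies $(G^q\times G^q)/Z$ with $H$. So $H$ is a pinned quasi-split semisimple group, with maximal torus $U_0=T_0\times\ov{T_0}$. Write $N$ for the normalizer of $U_0$ and $W$ for the Weyl group. Put $n_\alpha(c)=x_\alpha(c)x_{-\alpha}(-1/c)x_\alpha(c)$, and let $n(w)$ be the product of the $n_\alpha(1)$ along a reduced word for $w\in W$. The torus $U_0$ carries a quadratic datum on which $N$ acts; it is given explicitly in \ref{gens}. Twisting by $\nu\in Z^1(k,N)$ yields a torus with a quadratic datum, and we write $q_\nu$ for the associated map.

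Suppose that $k$ is infinite, as otherwise $H^1(k,G)$ is trivial. Write $G$ as the twist $G^q_\eta$ with $\eta\in Z^1(k,\ov{G^q})$, and let $\xi\in Z^1(k,G)$. Then $(\xi,\eta)$ is a cocycle in $H$. Choosing a maximal torus in the corresponding twist of $H$, we obtain a cohomologous cocycle $\nu\in Z^1(k,N)$. Let $w_\s\in W$ be the image of $\nu_\s$, and let $U$ be the twist of $U_0$ by $w$. Choose $X\in\Lie(U/Z(H))(k)$ on which no root vanishes, and put
\begin{equation}\label{mdef}
m_\s=\prod_{\beta>0,\ w_\s^{-1}\beta<0}\beta^\vee(\beta(X))\cdot n(w_\s),\qquad \gamma_\s=\nu_\s m_\s^{-1}.
\end{equation}
By Lemma \ref{LS}, $m$ is a cocycle in $N$, so $\gamma$ is a cocycle in $U$.

\begin{MT}\label{MT}
Let $G$ be a simply connected semisimple group over a field $k$. Whatever the choices made above:
\begin{enumerate}
\item For every maximal torus $T$ of $G$ and every $\xi\in H^1(k,T)$, the induced $G$-torsor has Rost invariant $r_G(\xi)=-q(\xi)$.
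\item For every $\xi\in H^1(k,G)$, with $m$ and $\gamma$ as in \eqref{mdef},
\[
r_G(\xi)=-q_m(\gamma)\qquad\text{and}\qquad 2\,r_G(\xi)=-\gamma\cdot\gamma.
\]
\end{enumerate}
\end{MT}

\begin{rmk}
(i) The last equation determines the odd part of the Rost invariant by a cup product alone. For the 2-primary part, cup products on the torus do not suffice; see Remark \ref{sharp}.

(ii) The theorem gives a cocycle, not in general a sum of symbols. In \S\ref{symb.sec} we evaluate it in closed form for torsors induced from diagonalizable subgroups of $T$.
\end{rmk}

\section{Central extensions by $K_2$}

This section collects the results that we take from the literature. Central extensions by $K_2$ are extensions of Zariski sheaves, as in \cite{BD}.

\para{Tori}\label{tori}
Let $\wt T$ be a central extension of a torus $T$ by $K_2$. Over $k_s$ it is given by a bimultiplicative cocycle $(y(a),y'(a'))\mapsto b(y,y')\{a,a'\}$, for some bilinear form $b$ on $Y$ \cite[\S3]{BD}. Put $Q(y)=b(y,y)$. Let $E$ be the group of lifts $e\colon\Gm\to\wt T$ of cocharacters, defined over $k_s$, with $e(1)=1$. In coordinates these are the maps $t\mapsto(y(t),\{z,t\})$ with $z\in k_s^\times$. Comparing with \ref{tensor}, we see that $(Q,E)$ is a quadratic datum and that $e\ot a\mapsto e(a)$ is a $\G$-isomorphism $E\ot k_s^\times\to\wt T(k_s)$. Moreover, for $s\in T(k_s)$ and $e$ over $y$,
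\begin{equation}\label{conj}
ses^{-1}=B(s,y)\,e,\qquad\text{where } B(y'(a),y)=a^{B(y',y)}.
\end{equation}

\para{The groups $G$ and $H$}\label{gens}
Central extensions of $G$ by $K_2$ have no nontrivial automorphisms, they are classified by the Weyl- and $\G$-invariant forms $Q$, and $\ov G$ acts on them, extending conjugation by $G$ \cite[\S\S4, 7]{BD}. Let $\wt G$ be the extension belonging to the form in \ref{data}, and put $\wt H=\wt{G^q}\rtimes\ov{G^q}$. These extensions define the data on $T$ and $U_0$ used in the theorem.

We make the data explicit. In either group the root subgroups lift uniquely \cite[\S11]{BD}. This gives lifts $\tilde n_\alpha(t)$ of the $n_\alpha(t)$, and elements $e_\alpha(t)=\tilde n_\alpha(t)\tilde n_\alpha(1)^{-1}$ of $E$ over the coroots. By \eqref{conj}, replacing $x_\alpha(c)$ by $x_\alpha(ac)$ multiplies $e_\alpha$ by $a^{Q(\alpha^\vee)}$. If $e$ lies over $y$ and $j=\alpha(y)$, then $e(t)$ conjugates $\tilde n_\alpha(1)$ to $\tilde n_\alpha(t^j)$. So $n_\alpha(1)$ conjugates $e(t)$ to $e_\alpha(t^j)^{-1}e(t)$, that is,
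\begin{equation}\label{weyl}
n_\alpha(1)\,e\,n_\alpha(1)^{-1}=(-1)^{Q(\alpha^\vee)j(j-1)/2}\,e_\alpha^{-j}\,e.
\end{equation}
For $T\subset G$, the group $E$ is generated by $k_s^\times$ and the $e_\alpha$ with $\alpha$ simple.

The cocharacter lattice of $U_0$ is $Y_0\oplus\ov{Y_0}$, where $Y_0$ and $\ov{Y_0}$ are the coroot and coweight lattices of $G^q$. Its form is $(y,\bar y)\mapsto Q(y+\bar y)-Q(\bar y)$, because it is $W$-invariant, equals $Q$ on $Y_0$, and vanishes on $\ov{Y_0}$. Its group $E$ is generated by that of $T_0$ and by the copy of $\ov{Y_0}$ coming from $\ov{G^q}\subset\wt H$. The Galois group permutes the $e_\alpha$ with $\alpha$ simple, and it permutes the fundamental coweights. If $\alpha'$ is the root of the second factor of $H$ corresponding to $\alpha$, then $e_{\alpha'}$ is the product of $e_\alpha^{-1}$ and $\alpha^\vee\in\ov{Y_0}$. The action of $N$ is now given by \eqref{conj} and \eqref{weyl}.

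\para{The invariant of an extension}\label{inv}
We recall the construction of \cite[\S6 and App.~B]{EKLV}. Let $L$ be a connected reductive $k$-group, $BL$ its simplicial classifying scheme, and $\Z(2)$ the weight two \'etale motivic complex. The Zariski sheaves associated with $H^i(\star,\Z(2))$ for $i=1,\dots,4$ are $K_3^{\mathrm{ind}}$, $K_2$, $0$ and $\mathcal H^3(\QZt)$ \cite{Ka}. The first is constant, with value $K_3^{\mathrm{ind}}(k)$, on the geometrically rational varieties $L^n$. Hence the classes in $H^4(BL,\Z(2))$ that vanish at the base point correspond to those in $H^2_{\mathrm{Zar}}(BL,K_2)$, that is, to the central extensions $\wt L$ of $L$ by $K_2$ \cite[\S1]{BD}. Evaluating the class $c$ of $\wt L$ on torsors gives an invariant with values in $H^4(k,\Z(2))=H^3(k,\QZt)$. For $\wt G$ this is the Rost invariant. We need three properties of the construction.

\smallskip
(a) \emph{The wild component is the negative of the connecting map of $\wt L(k_s)$.} Indeed, it is obtained from $c$ through $\Z(2)\to K_2[-2]$; compare \cite{Gi}.

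(b) \emph{A $\G$-homomorphism $f\colon J\to L(k_s)$ from a finite $\G$-group defines a class $f^*c\in H^3(J\rtimes\G,\La)$, natural in $J$, $\wt L$ and $k$. Its pullback along the section defined by a cocycle in $J$ is the tame component of the invariant of the induced $L$-torsor.} Here one uses that, on classes vanishing on $\G$, the Bockstein $H^3(J\rtimes\G,\QZt)\to H^4(J\rtimes\G,\Z(2))$ is bijective.

(c) \emph{Let $k=\kb$, let $L$ be a torus with $b$ as in \ref{tori}, and let $x\colon J\to Y\ot\mu$ be a homomorphism. Then $x^*c=-b(x\cup u)$, with $u$ as in \ref{qdef}.} Indeed, for $b=\sum\chi_i\ot\chi_i'$ the class $c$ is, up to sign, $\sum c_1(\chi_i)\cup c_1(\chi_i')$, and on $J$ the Chern class of a character is its Bockstein.

\smallskip
Conventions affect each of the two components by a sign independent of $\wt L$, and we have chosen these signs in (a) and (c). Example \ref{SL} shows that our choice is the normalization of \cite{GQ11} and \cite{GM}.

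Write $R$ for the invariant of $H$ defined by $\wt H$.

\begin{lem}\label{Rlem}
For $\eta\in Z^1(k,\ov{G^q})$, $G=G^q_\eta$ and $\xi\in Z^1(k,G)$, we have $R(\xi,\eta)=r_G(\xi)$.
\end{lem}

\begin{proof}
The \'etale cohomology of $BH$ is that of the stack of $H$-torsors, and twisting gives a morphism of stacks $BG\to BH$ which sends $\xi$ to $(\xi,\eta)$. The pullback of $c$ takes the value $R(1,\eta)$ at the base point. This is zero because $\wt H$ splits over $\ov{G^q}$. So the pullback is the class of a central extension of $G$. Over $k_s$ the morphism is isomorphic to the one induced by $G^q\subset H$. The extension therefore has quadratic form $Q$, and is $\wt G$.
\end{proof}

\section{Properties of the cocycle}

We need \eqref{CS} in slightly greater generality. Let $E_0$ be a central extension of $Y$ by $\mu$ with commutator $(-1)^B$, and let $\Pi$ be a profinite group acting on $E_0$ and preserving $\mu$ and $Q$. Put $A=Y\ot\mu$. For $x,x'\in Z^1(\Pi,A)$ we use the letters $v,u$ and $v',u'$ as in \ref{qdef}. If $b$ is an invariant bilinear form with transpose $b^t$, then
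\begin{equation}\label{symm}
b(x\cup u')=b(u\cup x')=b^t(x'\cup u)\quad\text{in } H^3(\Pi,\La).
\end{equation}
The first equality comes from the coboundary of $b(v\cup v')$, and the second is the commutativity of the cup product.

We also need the cohomology of $A$ as an abstract group. For $j>0$, the group $H_j(\mu,\Z)$ is divisible and torsion if $j$ is odd, and zero if $j$ is even. By the K\"unneth formula, $H_2(A,\Z)=0$ and $H_3(A,\Z)$ is divisible. As $\La$ is divisible, $H^j(\star,\La)=\Hom(H_j(\star,\Z),\La)$. With $Y^*=\Hom(Y,\Z)$, we get
\begin{equation}\label{HA}
H^1(A,\La)=Y^*\ot I,\qquad H^2(A,\La)=0,\qquad H^3(A,\La)\text{ is torsion-free}.
\end{equation}
The same duality shows that $H^j(\star,\La)$ turns increasing unions of groups into inverse limits.

\begin{lem}\label{qlem}
Let $x\in Z^1(\Pi,A)$.
\begin{enumerate}
\item Formula \eqref{CS} defines a cocycle, whose class $q(x)\in H^3(\Pi,\La)$ does not depend on $v$ or $\tilde u$.
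\item Let $\lambda\in Z^1(\Pi,\Hom(Y,\mu))$. Replacing the action on $E_0$ by $\s*e=\lambda_\s(\s y)\,\s(e)$ adds $\lambda\cup u$ to $q(x)$.
\item If $\Pi$ acts trivially on $E_0$ and $b(y,y)=Q(y)$, then $q(x)=b(x\cup u)$.
\item In the situation of \ref{qdef}, $q(x)$ does not depend on $E_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $v\in Y\ot I\ot\Q$ act on $E_0\ot I$ by $\tilde u\mapsto\tilde u+\frac12B(v,u)$. If $v\in Y\ot I$, this is conjugation by a lift of $v$, by \eqref{rels}. Hence
\[
0\to\La\to E_0\ot I\to(Y\ot I\ot\Q)\rtimes\Pi\to A\rtimes\Pi\to1
\]
is a crossed module. Formula \eqref{CS} is its standard 3-cocycle, pulled back along $\s\mapsto(x_\s,\s)$, and the class of this cocycle is independent of the lifts \cite[IV.5]{Br}.

(2) The only term that changes is $\rho(\tilde u_{\s,\tau})$, and it changes by $\lambda_\rho(\rho u_{\s,\tau})$.

(3) Here $x$ is a homomorphism, and both sides are pulled back from $A$. By \eqref{HA} it suffices to compare their doubles there. In the coordinates of \ref{tensor}, take $\tilde u=(u,0)$. The second term of \eqref{CS} is then killed by 2. So $2q(x)=B(x\cup u)$, which equals $2b(x\cup u)$ by \eqref{symm}.

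(4) Two choices of $E_0$ differ by an element of the $\Q$-vector space $\Hom(Y,\kb^\times/\mu)^\G$. A lift of this element to $\Hom(Y,\kb^\times)$ identifies the two groups and changes the action as in (2), by a class $\lambda$ in the image of that vector space. Thus $\lambda$ is divisible. Since the class of $u$ is torsion, $\lambda\cup u=0$.
\end{proof}

\section{Twisting by a torus}

In this section $Y$, $Q$ and $E$ belong to the torus $U_0$ of $H$. The main theorem rests on the following formula.

\begin{prop}\label{key}
Let $\nu\in Z^1(k,N)$, let $U$ be the twist of $U_0$ by $\nu$, and let $\gamma\in Z^1(k,U)$. Then $R(\gamma\nu)=R(\nu)-q_\nu(\gamma)$.
\end{prop}

For the wild component, lift $\gamma$ and $\nu$ to cochains $\tilde\gamma$ and $\tilde\nu$ in $\wt H(k_s)$. The coboundary of $\tilde\gamma\tilde\nu$ is the product of the coboundary of $\tilde\nu$ and the coboundary of $\tilde\gamma$ for the twisted action. So the formula follows from \ref{tori} and \ref{inv}(a). We turn to the tame component, and assume that $k$ is perfect.

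\para{A universal class}
Put $A=Y\ot\mu\subset U_0(\kb)$, and let $A_n$ be its $n$-torsion subgroup. The $n_\alpha(1)$ with $\alpha$ simple generate a finite $\G$-stable group, whose image splits the extension $N(\kb)/A$ of $W$ by the $\Q$-vector space $U_0(\kb)/A$. After changing $\nu$ by the coboundary of an element of $U_0(\kb)$, which affects neither side of the formula, we may therefore assume that $\nu$ takes values in the finite group
\[
S=\langle A_j,\ n_\alpha(1):\alpha\text{ simple}\rangle
\]
for some $j$.

By averaging, $E$ has a subgroup $E_0$ as in \ref{qdef} which is stable under $S\rtimes\G$. Put $J_n=A_n\rtimes S$, and let $J_n\rtimes\G$ act on $E_0$ through $S\rtimes\G$. Projection to $A_n$ is a cocycle $x\in Z^1(J_n\rtimes\G,A)$. Define homomorphisms $f_1,f_0\colon J_n\to H(\kb)$ by $f_1(a,s)=as$ and $f_0(a,s)=s$, and put
\[
\delta_n=f_1^*c-f_0^*c+q(x)\in H^3(J_n\rtimes\G,\La).
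\]
These classes are compatible as $n$ varies, and they vanish on $S\rtimes\G$. Represent $\gamma$ by any cocycle with values in some $A_n$. By \ref{inv}(b) and Lemma \ref{qlem}(4), the pullback of $\delta_n$ along $\s\mapsto(\gamma_\s,\nu_\s,\s)$ is the tame component of $R(\gamma\nu)-R(\nu)+q_\nu(\gamma)$. So it suffices to prove that $\delta_n=0$.

We will use twice that every root of $H$ is a primitive element of $Y^*$. This holds because it takes the value 1 on some element of $\ov{Y_0}$.

\begin{lem}\label{geom}
The restriction of $\delta_n$ to $J_n$ is zero.
\end{lem}

\begin{proof}
Together the restrictions form a class $\delta\in H^3(A\rtimes S,\La)$.

Let $U'$ be a subtorus of $U_0$ over $\kb$, with torsion subgroup $A'$, and let $s\in S$ be an element of order not divisible by $p$ which centralizes $U'$. We claim that $\delta$ vanishes on $A'\times\langle s\rangle$. The centralizer of $U'$ in $H$ is connected and $s$ is semisimple, so some maximal torus $U''$ contains both $U'$ and $s$. Choose $b$ for $U''$ as in \ref{tori}. Let $x'$ be the projection of $A'\times\langle s\rangle$ to $\langle s\rangle\subset U''$. By \ref{inv}(c) and \eqref{symm}, on this group
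\[
f_1^*c-f_0^*c=-b\bigl((x+x')\cup(u+u')\bigr)+b(x'\cup u')=-b(x\cup u)-B(x'\cup u).
\]
On the other hand, $q(x)$ can be computed with the part of $E_0$ lying over the cocharacters of $U'$. There $s$ acts by \eqref{conj}, applied in $U''$. Parts (2) and (3) of Lemma \ref{qlem} give $q(x)=b(x\cup u)+B(x'\cup u)$, which proves the claim.

In particular $\delta$ vanishes on $A$, as well as on $S$. By \eqref{HA}, the Hochschild--Serre spectral sequence attaches to $\delta$ a class in
\[
H^2(S,Y^*\ot I)=H^1(S,Y^*\ot\mu),
\]
which is zero if and only if $\delta$ is. This construction commutes with restriction to subgroups $A'\times\langle s\rangle$ as above. Represent the class by a cocycle $\lambda$. The claim shows that if $s\in S$ centralizes $U'$, then $\lambda_s\in\Hom(Y,\mu)$ vanishes on the cocharacters of $U'$. (The restriction of $\lambda_s$ to these cocharacters is additive in such $s$, and $\mu$ has no $p$-torsion, so the condition on the order of $s$ can be dropped.)

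Taking $U'=U_0$, we find that $\lambda$ comes from $W$. Next let $\alpha$ be a simple root, and take $U'=\ker\alpha$ and $s=n_\alpha(1)$. Since $\alpha$ is primitive, $U'$ is a torus with character group $Y^*/\Z\alpha$. Hence $\lambda_{s_\alpha}=\alpha\ot z_\alpha$ for some $z_\alpha\in\mu$. The simple coroots are linearly independent and $\mu$ is divisible, so there is a $g\in\Hom(Y,\mu)$ with $g(\alpha^\vee)=z_\alpha$ for all simple $\alpha$. Then $\lambda_w=g-wg$ for the simple reflections, hence for all $w\in W$. Thus $\delta=0$.
\end{proof}

\begin{lem}
The class $\delta_n$ is zero.
\end{lem}

\begin{proof}
Let $\pi$ be the idempotent endomorphism $(g,\bar g')\mapsto(1,\bar g')$ of $H$. It preserves $A_n$. It also preserves $S$, since it sends $n_\alpha(1)$ to $1$ and $n_{\alpha'}(1)$ to $n_\alpha(1)n_{\alpha'}(1)$, in the notation of \ref{gens}. So $\pi$ acts on $J_n\rtimes\G$, where it commutes with the projection $\epsilon$ onto $S\rtimes\G$.

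We know that $\epsilon^*\delta_n=0$. We also have $\pi^*\delta_n=0$. For the first two terms of $\delta_n$, this is because $\wt H$ splits over $\pi(H)$. For the third, note that the part of $E_0$ over $\ov{Y_0}$ and the subgroup $\mu\times\ov{Y_0}$ of $E$ are both stable under $\pi(S)$. They therefore differ by a Weyl-invariant element of $\Hom(\ov{Y_0},\kb^\times/\mu)$, which must be zero. As $Q$ vanishes on $\ov{Y_0}$, the cocycle \eqref{CS} can then be taken to be zero on $\pi(J_n)\rtimes\G$.

The operator $(1-\epsilon^*)(1-\pi^*)$ cuts out a direct summand
\[
E_2^{ij}=H^i(\G,K_n^j),\qquad K_n^j=\ker\epsilon^*\cap\ker\pi^*\subset H^j(J_n,\La),
\]
of the Hochschild--Serre spectral sequence of $J_n\rtimes\G$, and $\delta_n$ lies in its abutment. Clearly $K_n^0=0$. We show that $\varprojlim K_n^j=0$ for $j=1,2$.

By \eqref{HA}, the kernel of $\epsilon^*$ on $H^j(A\rtimes S,\La)$ is $H^{j-1}(S,Y^*\ot I)$ for $j=1,2$. For $j=1$ this is zero, because $H$ is semisimple. For $j=2$ it is $\Hom(Y,\mu)^W$, by the sequence $0\to I\to I\ot\Q\to\mu\to0$. If $g\in\Hom(Y,\mu)$ is invariant, then $\alpha\ot g(\alpha^\vee)=0$ for every root $\alpha$, so $g(\alpha^\vee)=0$ by primitivity. Now $y-\pi y$ lies in $Y_0$ for all $y\in Y$, and $Y_0$ is spanned by coroots. Hence $\pi^*g=g$, and the kernel of $\pi^*$ is zero, as required.

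The groups $K_n^j$ are finite for $j=1,2$. So every $n$ has a multiple $n'$ for which the maps $K_{n'}^j\to K_n^j$, $j=1,2$, are zero. Choose $n''$ in the same way for $n'$. By Lemma \ref{geom}, $\delta_{n''}$ has filtration at least 1. Its image $\delta_{n'}$ then has filtration at least 2, and $\delta_n$ has filtration at least 3. Since $K_n^0=0$, we get $\delta_n=0$.
\end{proof}

This completes the proof of Proposition \ref{key}. We return to an arbitrary field $k$.

\begin{cor}
For $\nu\in Z^1(k,N)$ and $\gamma,\gamma'\in Z^1(k,U)$,
\begin{equation}\label{polar}
R(\gamma\gamma'\nu)-R(\gamma\nu)-R(\gamma'\nu)+R(\nu)=-\gamma'\cdot\gamma.
\end{equation}
\end{cor}

\begin{proof}
By the proposition, the left side is $q_\nu(\gamma)-q_{\gamma'\nu}(\gamma)$. For the tame component, take $\gamma'$ with values in $A$ and apply \eqref{conj} and Lemma \ref{qlem}(2). For the wild component, twisting by $\gamma'$ changes the coboundary of $\tilde\gamma$ by the commutator of lifts of $\gamma'_\s$ and $\s\gamma_\tau$. This commutator is $B(\gamma'_\s,\s\gamma_\tau)$ by \eqref{rels}.
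\end{proof}

\section{Reduction to a torus}

In the next lemma $H$ may be any pinned quasi-split semisimple group, with $U_0$, $N$, $W$ as before. Let $\omega$ be the $k$-automorphism of $H$ which inverts $U_0$ and exchanges $x_\alpha(c)$ and $x_{-\alpha}(c)$ for each simple root $\alpha$. The cocycle $m$ is taken from \cite{LS}, and in characteristic zero its triviality is essentially a theorem of Kottwitz \cite{Ko}. We give a proof that works over every field.

\begin{lem}\label{LS}
Let $w\in Z^1(k,W)$, and define $U$, $X$ and $m$ as in \ref{setup}. Then $m$ is a cocycle in $N$ whose class in $H^1(k,H)$ is trivial. Moreover $\omega(m_\s)=h^{-1}m_\s\s(h)$ for some $h\in U_0(k_s)$.
\end{lem}

\begin{proof}
For any $w\in W$ and any $X\in\Lie(U_0/Z(H))(k_s)$ on which no root vanishes, put
\[
m(w,X)=\prod_{\beta>0,\ w^{-1}\beta<0}\beta^\vee(\beta(wX))\cdot n(w).
\]
Thus $m(s_\alpha,X)=n_\alpha(-\alpha(X))$ for $\alpha$ simple. We have
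\begin{equation}\label{mcoc}
m(ww',X)=m(w,w'X)\,m(w',X).
\end{equation}
This is immediate if the lengths of $w$ and $w'$ add. For $w=w'=s_\alpha$ it is the identity $n_\alpha(c)n_\alpha(-c)=1$, and the general case follows by induction on the length of $w$. The element $X$ of the lemma satisfies $w_\s\s X=X$. So $m_\s=m(w_\s,\s X)$, and $m$ is a cocycle by \eqref{mcoc}.

Let $V^+$ and $V^-$ be the groups generated by the positive and the negative root subgroups. In the Lie algebra of $H/Z(H)$, let $f$ be the sum of the vectors $dx_{-\alpha}(1)$ with $\alpha$ simple. Since no root vanishes on $X$, there is a unique $g_X\in V^-(k_s)$ carrying $X$ to $X+f$. We claim that
\[
g_{wX}\,m(w,X)\,g_X^{-1}\in V^+(k_s).
\]
By \eqref{mcoc} we may assume that $w=s_\alpha$ is simple. Put $c=-\alpha(X)$. The element $x_\alpha(c)$ fixes the summands of $f$ belonging to the other simple roots, and a computation in rank one shows that it carries $X+f$ to $s_\alpha X+f$. So $g_{s_\alpha X}^{-1}x_\alpha(c)g_X$ carries $X$ to $s_\alpha X$, and therefore lies in $N$. It also lies in $V^-n_\alpha(c)V^-$, because $x_\alpha(c)=x_{-\alpha}(1/c)\,n_\alpha(c)\,x_{-\alpha}(1/c)$. By the Bruhat decomposition it equals $n_\alpha(c)$, which proves the claim.

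As $\s(g_X)=g_{\s X}$, the cocycle $g_Xm_\s\s(g_X)^{-1}$ takes values in $V^+$. This group is split unipotent, so $m$ is trivial in $H^1(k,H)$.

Finally, $\omega(n_\alpha(c))=n_\alpha(-1/c)$ for $\alpha$ simple. Hence
\[
\omega(m_\s)m_\s^{-1}=\prod_{\beta>0,\ w_\s^{-1}\beta<0}\beta^\vee\bigl(-\beta(X)^{-2}\bigr).
\]
Put $h=\prod_{\beta>0}\beta^\vee(\beta(X))$. Then $m_\s\s(h)m_\s^{-1}$ is the product of the $\beta^\vee(\beta(X))$ over the roots $\beta$ with $w_\s^{-1}\beta>0$. So the displayed element is $h^{-1}m_\s\s(h)m_\s^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
(1) The pair $(G,T)$ is the twist of $(G^q,T_0)$ by a cocycle $\eta_0$ in the normalizer of $\ov{T_0}$. Put $\nu=(1,\eta_0)$. Then $U=T\times\ov T$, and the datum on $U$ restricts to the canonical datum on $T$. By Lemma \ref{Rlem}, $R(\nu)=0$ and $R(\xi\nu)=r_G(\xi)$. Now apply Proposition \ref{key}.

(2) By Lemma \ref{Rlem} we have $r_G(\xi)=R(\gamma m)$, and by Lemma \ref{LS} we have $R(m)=0$. Proposition \ref{key} gives $r_G(\xi)=-q_m(\gamma)$.

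The automorphism $\omega$ of $H$ is induced by an automorphism of $G^q$, so it lifts to $\wt H$ and preserves $R$. By Lemma \ref{LS},
\[
\omega(\gamma_\s m_\s)=h^{-1}\gamma_\s^{-1}m_\s\s(h).
\]
Hence $R(\gamma^{-1}m)=R(\gamma m)$. Equation \eqref{polar}, with $m$ in place of $\nu$ and $\gamma'=\gamma^{-1}$, now reads $-2R(\gamma m)=\gamma\cdot\gamma$.
\end{proof}

\section{Cup products and the center}\label{center.sec}

From now on $T$ is a maximal torus of $G$, and $Y\subset\ov Y$ are the cocharacter lattices of $T$ and $\ov T$. The form $B$ is integral on $\ov Y\times Y$, so $\eta\cdot\xi$ is defined for $\eta\in H^1(k,\ov T)$ and $\xi\in H^1(k,T)$. Choose an automorphism $\varphi$ of $G$ over $k_s$ which inverts $T$. It is unique up to $\ov T(k_s)$, so the cocycle $\varphi\circ\s(\varphi)^{-1}$ defines a canonical class
\[
\theta=\theta(G,T)\in H^1(k,\ov T).
\]

\begin{cor}\label{cup}
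For $\xi,\xi'\in H^1(k,T)$ and $\eta\in Z^1(k,\ov T)$:
\begin{enumerate}
\item $r_G(\xi+\xi')=r_G(\xi)+r_G(\xi')-\xi'\cdot\xi$;
\item $r_{G_\eta}(\xi)=r_G(\xi)-\eta\cdot\xi$;
\item $2\,r_G(\xi)=\theta\cdot\xi-\xi\cdot\xi$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) are cases of \eqref{polar}, with $\nu$ as in the proof of Theorem \ref{MT}(1). The map $\varphi$ is a $k$-isomorphism $G\to G_\theta$ which inverts $T$. So $r_G(\xi)=r_{G_\theta}(-\xi)=r_G(-\xi)+\theta\cdot\xi$ by (2), and $r_G(-\xi)=-r_G(\xi)-\xi\cdot\xi$ by (1).
\end{proof}

\para{The center}
We now recover the theorem of \cite{MPT}, \cite{GQ07} and \cite{GM}. We may assume that $k$ is infinite. By Lemma \ref{LS}, applied to $\ov{G^q}$, we can write $G=G^q_\eta$ with $\eta\in Z^1(k,\ov T)$ for some maximal torus $T$ of $G^q$. The Tits class $t_G\in H^2(k,Z)$ is the coboundary of $\eta$. A class $\zeta\in H^1_{\mathrm{fppf}}(k,Z)$ becomes trivial in $H^1(k,G^q)$, because $T_0$ is quasi-trivial. Corollary \ref{cup}(2) therefore gives
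\begin{equation}\label{ctr}
r_G(\zeta)=-\eta\cdot\zeta
\end{equation}
in every characteristic. Since cup products are compatible with connecting maps, the right side is a cup product of $t_G$ and $\zeta$.

We spell this out when $Z$ is smooth. Then $Z(k_s)=(\ov Y/Y)\ot I$. If $v'$ and $v$ are lifts of $\eta$ and $\zeta$ as in \ref{qdef}, then $dv'$ represents $t_G$. The coboundary of $B(v'\cup v)$ shows that
\[
r_G(\zeta)=-B(t_G\cup\zeta),
\]
for the pairing $\ov Y/Y\times\ov Y/Y\to\Q/\Z$ induced by $B$. This pairing is nondegenerate for the simply laced types and zero for type $B_\ell$. For type $C_\ell$ its value on the generator is $\ell/2$. This explains the list of types in the main theorem of \cite{GQ07}.

\begin{eg}\label{SL}
Let $G=SL_1(A)$, where $A$ has degree $n$, and let $\zeta=(a)\in H^1_{\mathrm{fppf}}(k,\mu_n)$. Here $t_G=[A]$, and $B$ takes the value $-1/n$ on the standard generator of $\ov Y/Y$. So the tame component of \eqref{ctr} is that of $(a)\cdot[A]$.

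For the wild component, write $T$ as the norm one torus of an \'etale algebra $L$. Then $\zeta$ is represented in $T$ by the coboundary of an element $l\in(L\ot k_s)^\times$ of norm $a$. Lift $\eta$ to a cochain $\tilde\eta$ in $(L\ot k_s)^\times$, so that $d\tilde\eta$ is a cocycle in $k_s^\times$ representing $[A]$. Extend $B$ to the standard form on $\Z^n$. The coboundary of $B(\tilde\eta\cup l)$ is $\{d\tilde\eta,a\}-\eta\cdot\zeta$, and again $r_G(\zeta)=(a)\cdot[A]$. This confirms the signs chosen in \ref{inv}.
\end{eg}

\section{Diagonalizable subgroups}\label{symb.sec}

For $y\in Z^1(k,Y)$ and $a\in k^\times$, write $y(a)\in H^1(k,T)$ for the class of $\s\mapsto y_\s(a)$. Every torsor induced from a finite diagonalizable subgroup of $T$, central or not, is a sum of such classes. Indeed, a $k$-homomorphism $\mu_n\to T$ is the restriction of a cocharacter $nv_0$, where $v_0\in\frac1nY$ is $\G$-invariant modulo $Y$, and it sends $(a)$ to $y(a)$ with $y_\s=v_0-\s v_0$.

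Let $\partial\colon H^1(k,Y)\to H^2(k,k_s^\times)$ be the connecting map of $E$. For two cocycles $y,y'$, write $[y,y';a]$ for the Brauer class of the cocycle $a^{B(y_\s,\s y'_\tau)}$. It is the class of a cyclic algebra.

\begin{prop}\label{symb}
For $y_i\in Z^1(k,Y)$ and $a_i\in k^\times$,
\[
r_G\Bigl(\sum_i y_i(a_i)\Bigr)=\sum_i(a_i)\cdot\partial(y_i)-\sum_{i<j}(a_i)\cdot[y_i,y_j;a_j].
\]
\end{prop}

\begin{proof}
By Theorem \ref{MT}(1) and Corollary \ref{cup}(1), it suffices to show that
\[
q(y(a))=-(a)\cdot\partial(y)\qquad\text{and}\qquad y(a)\cdot y'(a')=(a)\cdot[y,y';a'].
\]
For the wild components, the second equation holds by definition. The first holds because $e\mapsto e\ot a$ is a $\G$-homomorphism which sends $z\in k_s^\times$ to $-\{a,z\}$.

For the tame components, write $y_\s=v_0-\s v_0$ with $v_0\in Y\ot\Q$, and let $\kappa\in Z^1(\G,I)$ be a Kummer cocycle of $a$. In \ref{qdef} we may take
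\[
v_\s=v_0\ot\kappa_\s,\qquad u_{\s,\tau}=-y_\s\ot\s\kappa_\tau,\qquad \tilde u_{\s,\tau}=e_\s\ot\s\kappa_\tau,
\]
where $e_\s\in E_0$ lies over $-y_\s$. Put $j_\s=Q(y_\s)=B(v_0,y_\s)\in\Z$. From $y_{\rho\s}=y_\rho+\rho y_\s$ we get
\[
B(v_0,\rho y_\s)=j_{\rho\s}-j_\rho,\qquad Q(y_\rho)+B(y_\rho,\rho y_\s)=j_{\rho\s}-j_\s.
\]
By \eqref{rels}, the cocycle \eqref{CS} is therefore
\[
\Bigl(\tfrac12(j_\rho-j_{\rho\s})\kappa_\rho+\tfrac12(j_\s-j_{\rho\s})\rho\kappa_\s+\rho(e_\s)e_\rho e_{\rho\s}^{-1}\Bigr)\ot\rho\s\kappa_\tau,
\]
where the terms in parentheses lie in $\mu=I\ot\Q/\Z$. The first two form the coboundary of $\s\mapsto\frac12j_\s\kappa_\s$, and the third represents $-\partial(y)$. This proves the first equation.

Let $\kappa'$ be a Kummer cocycle of $a'$, and let $\chi$ be the character $\s\mapsto B(v_0,y'_\s)\in\Q/\Z$. Then $y(a)\cdot y'(a')=-\kappa\cup\chi\cup\kappa'$. The Bockstein of $\chi$ is $-B(y\cup y')$, so $-\chi\cup\kappa'$ is the part of $[y,y';a']$ prime to $p$. This proves the second equation.
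\end{proof}

\begin{eg}\label{quad}
Suppose that $p\ne2$ and that $\G$ acts on $Y$ through a quadratic extension $k(\sqrt d)$, by $-1$. Each simple coroot $\alpha_i^\vee$ defines a cocycle $y_i$. The nontrivial automorphism of $k(\sqrt d)$ sends $x_{\alpha_i}(1)$ to $x_{-\alpha_i}(c_i)$ for some $c_i\in k^\times$. By \ref{gens}, it sends $e_{\alpha_i}$ to $c_i^{Q(\alpha_i^\vee)}e_{\alpha_i}^{-1}$. Hence
\[
r_G\Bigl(\sum_i y_i(a_i)\Bigr)=(d)\cdot\Bigl(\sum_iQ(\alpha_i^\vee)\{a_i,c_i\}+\sum_{i<j}B(\alpha_i^\vee,\alpha_j^\vee)\{a_i,a_j\}\Bigr).
\]
Formulas of this kind for tori split by a quadratic extension go back to Chernousov \cite{Ch}.
\end{eg}

\section{Application to groups of type $E_8$}\label{E8.sec}

A group $G$ of type $E_8$ is the twist of the split group $G^q$ by a unique class in $H^1(k,G^q)$. Write $r(G)$ for the Rost invariant of this class; its order divides 60 \cite{GMS}. Here $\ov T=T$, so the class $\theta(G,T)$ can be squared. The result determines the 3- and 5-primary parts of $r(G)$ from any maximal torus, without reference to the split form.

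\begin{cor}
If $G$ is of type $E_8$ and $T$ is a maximal torus of $G$, then
\[
\theta(G,T)\cdot\theta(G,T)=-8\,r(G).
\]
\end{cor}

\begin{proof}
We may assume that $k$ is infinite. Write $(G,T)$ as the twist of $(G^q,T_0)$ by a cocycle $\nu$ in the normalizer of $T_0$, and write $\nu=\gamma m$ as in \eqref{mdef}. By Lemma \ref{LS}, applied to $G^q$, the group $G^q_m$ is split, and $\Int(h)\circ\omega$ is a $k$-automorphism of it which inverts $T$. So $\theta(G^q_m,T)=0$, and Corollary \ref{cup}(3) gives $2r(G)=-\gamma\cdot\gamma$.

Twisting by $\gamma$ replaces $\s(\varphi)$ by $\gamma_\s\s(\varphi)\gamma_\s^{-1}=\gamma_\s^2\s(\varphi)$. Hence $\theta(G,T)=-2\gamma$, and the formula follows.
\end{proof}

\begin{rmk}\label{sharp}
The factor 2 in the cup product formulas cannot be removed by changing the pairing. Let $p\neq 2$, let $G$ be of type $E_8$, and suppose that $\G$ acts on $Y$ through the whole Weyl group. Assume that $r_G$ agrees on $H^1(\star,T)$ with an additive invariant plus the cup square for some $\G$-invariant integral bilinear form. That form is $jB$ for an integer $j$. By Corollary \ref{cup}(1), $(2j+1)\,\xi'\cdot\xi$ then vanishes over every extension of $k$. But there is an extension $K$ over which $T$ is as in Example \ref{quad}. For two adjacent simple roots and indeterminates $a,a'$, the corresponding product over $K(a,a')$ is $(d)\cdot\{a,a'\}$, which has order 2. This is a contradiction.
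\end{rmk}

\end{document}
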